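# SHARP RATES FOR A BRANCHING PARTICLE APPROXIMATION OF CONTINUOUS-DISCRETE FILTERS: AN ELEMENTARY PROOF

Claude

*Autonomous unpublished manuscript*

Kouritzin and Sun approximated the unnormalized filter $\mu_t$ of a Lévy-stable signal, observed every $\varepsilon$ time units, by the empirical measure $\mu_t^n$ of a branching system with $n$ initial particles. Their main theorem has two parts: a Sobolev-norm bound on the increments of $\mu^n-\mu$, with prefactor $\varepsilon^{-1/8}n^{-1/2}$, and the rate $n^{-1/2}$ for fixed $\varepsilon$. We give a short treatment that uses only the first two moments of the descendants of one particle. The second part is proved in full, under weaker hypotheses. The first part is false as printed, because the exponent $1/8$ must be $1/4$. We prove a strengthened form of the corrected inequality and a matching lower bound.

**1. Introduction.** A branching particle filter represents the conditional law of a hidden signal by particles that move like the signal and reproduce according to how well they fit the observations. Each round of branching adds noise. The error therefore depends both on the number of particles and on the time between observations.

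Branching approximations for continuous observations were introduced by Crisan and Lyons [3] and refined by Crisan, Gaines and Lyons [2]. Crisan [1] found their exact mean-square rate for diffusion signals. Kouritzin and Sun [6] treated discrete observations and Lévy-stable signals, and used the Fourier transform to measure the error in a Sobolev norm. This note concerns their main result, Theorem 4 of [6]. We know of no other proof of it and of no earlier correction.

The model is as follows. On $(\Omega,\mathcal F,P^0)$, let $X$ be a càdlàg Lévy-stable process in $\mathbb R^{d_1}$ with initial law $\mu_0$, index $\alpha\in(0,2]$ and finite spectral measure $\Gamma$ on the unit sphere. Thus $X$ has independent increments and $E^0\{e^{-i\theta'(X_t-X_s)}\}=e^{(t-s)\ell(\theta)}$, where

$$
\ell(\theta)\doteq\begin{cases}
-\displaystyle\int|\theta'z|^\alpha\Big(1+i\,\mathrm{sign}(\theta'z)\tan\frac{\alpha\pi}{2}\Big)\Gamma(dz),&\alpha\ne1,\\[2mm]
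-\displaystyle\int|\theta'z|\Big(1-\frac{2i}{\pi}\,\mathrm{sign}(\theta'z)\ln|\theta'z|\Big)\Gamma(dz),&\alpha=1.
\end{cases}
$$

Let $0<\varepsilon\le1$ and $t_k\doteq k\varepsilon$. The observations satisfy

$$
Y_{t_k}-Y_{t_{k-1}}=\varepsilon h(X_{t_k})+V_{t_k}-V_{t_{k-1}},\tag{1}
$$

where $V$ is a standard Brownian motion in $\mathbb R^{d_2}$ independent of $X$.

Write $\Delta_t^n\doteq\mu_t^n-\mu_t$ for the error of the particle approximation, which is defined in Section 2. For $0\le s<t\le T$, let $N\doteq\lfloor t/\varepsilon\rfloor-\lfloor s/\varepsilon\rfloor$ be the number of observation times in $(s,t]$. Theorem 4 of [6] assumes that $h$ is a Schwartz function and that $\gamma<-(d_1/2+2\alpha)$. Its part (i) asserts that, whenever $\varepsilon^{1/2}n$ exceeds a fixed constant $\Xi>0$,

$$
\hat E^{1/2}\{\|\Delta_t^n-\Delta_s^n\|_\gamma^2\}\le\frac{c}{\varepsilon^{1/8}n^{1/2}}\big\{(t-s)^{1/4}+(t-s)+\varepsilon^{1/2}N^{1/2}+\varepsilon^{1/4}N^{1/4}\big\},\tag{2}
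$$

with $c$ independent of $\varepsilon,n,s,t$. Its part (ii) asserts that

$$
\sup_{0\le t\le T}\hat E^{1/2}\{\|\Delta_t^n\|_\gamma^2\}\le c(\varepsilon)\,n^{-1/2}.\tag{3}
$$

We prove (3). **We do not prove (2) in its printed generality, because it is false.** Instead, we prove a bound that implies (2) with $\varepsilon^{1/4}$ in place of $\varepsilon^{1/8}$, and we show that this exponent cannot be improved. The same bound gives (2) as printed when $t-s=O(\varepsilon^{1/2})$. Outside that range, (2) fails under a mild nondegeneracy condition.

The argument is short because, once the observations are fixed, the $n$ families descending from the initial particles are independent and each has mean $\mu_t$. The error is then that of an ordinary sample mean, and the filter drops out of the upper bound. What remains is a second-moment computation for one family. In contrast with [6], we need no evolution equation for the error, no higher moments of quadratic variations and no Fourier multiplier theorem. No result of [6] is used.

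**2. Notation, results and algorithm.** Fix $T>0$. We assume only that $h$ is Borel and that $H\doteq\sup_x|h(x)|<\infty$. The letter $c$ denotes finite constants that may change from line to line and depend only on $d_1$, $\alpha$, the total mass of $\Gamma$, $\gamma$, $H$ and $T$. We put $\langle\lambda,\varphi\rangle\doteq\int\varphi\,d\lambda$ and $e_{-\theta}(x)\doteq e^{-i\theta'x}$. For a finite signed measure $\lambda$ and $\gamma<-d_1/2$,

$$
\|\lambda\|_\gamma^2\doteq\int_{\mathbb R^{d_1}}|\langle\lambda,e_{-\theta}\rangle|^2\,\gamma(d\theta),\qquad\gamma(d\theta)\doteq(1+|\theta|^2)^\gamma\,d\theta .
$$

The simulation is carried by a second space $(\Omega^*,\mathcal F^*,P^*)$. As in [6], $\hat E$ is expectation under $\hat P\doteq P^0\otimes P^*$. We write $E^*$ and $\mathrm{Var}^*$ for mean and variance under $P^*$, with the signal and observations held fixed. We write $E^X$ for conditional expectation given the whole path of $X$, and $\|\cdot\|_{L^2}$ for the norm of $L^2(\hat P)$. The variance of a complex variable is the mean squared modulus of its centered version.

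Define the likelihood weights

$$
w_k(x)\doteq\exp\Big\{(Y_{t_k}-Y_{t_{k-1}})'h(x)-\frac{\varepsilon|h(x)|^2}{2}\Big\},\qquad\varrho_k\doteq w_k-1.\tag{4}
$$

If $\tilde X$ is a copy of $X$ on $\Omega^*$, the unnormalized filter is

$$
\langle\mu_t,\varphi\rangle\doteq E^*\Big\{\varphi(\tilde X_t)\prod_{0<t_k\le t}w_k(\tilde X_{t_k})\Big\}.\tag{5}
$$

This agrees with the definition in [6], since under the reference measure used there the signal keeps its law and is independent of the observations.

The algorithm of [6] can be stated as follows.

1. Place $n$ particles independently according to $\mu_0$.
2. For $k=1,2,\dots$:
   - (a) (*Move.*) During $[t_{k-1},t_k)$, let the particles move independently with the dynamics of $X$.
   - (b) (*Branch.*) At time $t_k$, replace each particle, located at $x$ say, by $\lfloor w_k(x)\rfloor+B$ particles at $x$. Here $B$ is an independently drawn Bernoulli variable with mean $w_k(x)-\lfloor w_k(x)\rfloor$.
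3. Let $\mu_t^n$ be $1/n$ times the counting measure of the particles alive at time $t$.

The number of offspring in (b) has mean $w_k(x)$. Its variance, which we call $\zeta_k(x)$, satisfies

$$
|\varrho_k|-\varrho_k^2\le\zeta_k\le|\varrho_k|.\tag{6}
$$

Indeed, $\zeta_k=|\varrho_k|-\varrho_k^2$ where $|\varrho_k|<1$, and $0\le\zeta_k\le1/4$ everywhere.

The next two statements are proved in the Appendix. The first contains all that we need about the observations.

LEMMA 1. *Given $X$, the random functions $w_1,w_2,\dots$ are independent. There is a constant $K$, depending only on $H$, such that for all $k$ and $x$,*

$$
|E^X\varrho_k(x)|\le K\varepsilon,\qquad E^X\{\varrho_k(x)^2\}\le K\varepsilon,\qquad E^X\zeta_k(x)\le K\varepsilon^{1/2},\tag{7}
$$

$$
E^Xw_k(x)\ge e^{-\varepsilon H^2},\qquad E^X\zeta_k(x)\ge\tfrac13\varepsilon^{1/2}|h(x)|-K\varepsilon.\tag{8}
$$

Let $\nu_t^i$ be the counting measure of the descendants of the $i$th initial particle, and write $\nu\doteq\nu^1$. Then $\mu_t^n=n^{-1}\sum_i\nu_t^i$. If $F$ is a function of the signal, the observations and the family $\nu$, let $F^i$ be the same function evaluated at $\nu^i$, and set

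$$
F^{(n)}\doteq\frac1n\sum_{i=1}^nF^i-E^*F.
$$

PROPOSITION 2. *For bounded Borel $\varphi$ we have $E^*\langle\nu_t,\varphi\rangle=\langle\mu_t,\varphi\rangle$, so that $\langle\Delta_t^n,\varphi\rangle=\langle\nu_t,\varphi\rangle^{(n)}$. For every square-integrable $F$ as above,*

$$
n\,\hat E\{|F^{(n)}|^2\}=\hat E\{\mathrm{Var}^*F\}\le\hat E\{|F|^2\}.\tag{9}
$$

Our main results follow. Neither places any restriction on $\varepsilon^{1/2}n$.

THEOREM 3. *Let $0<\varepsilon\le1$ and $n\in\mathbb N$.*

(i) *If $\gamma<-(d_1/2+\alpha)$, then for all $0\le s<t\le T$,*

$$
\hat E\{\|\Delta_t^n-\Delta_s^n\|_\gamma^2\}\le\frac cn\big\{(t-s)+\varepsilon^{1/2}N\big\}.\tag{10}
$$

(ii) (Rate of convergence.) *If $\gamma<-d_1/2$, then*

$$
\sup_{0\le t\le T}\hat E\{\|\Delta_t^n\|_\gamma^2\}\le\frac{c}{\varepsilon^{1/2}n}.\tag{11}
$$

THEOREM 4. *Suppose that $\gamma<-d_1/2$ and $a\doteq\inf_{0\le u\le T}E^0|h(X_u)|>0$. Then there are $c_0,\varepsilon_0>0$ such that, for all $\varepsilon\le\varepsilon_0$, $n\in\mathbb N$ and $0\le s<t\le T$,*

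$$
\hat E\{\|\Delta_t^n-\Delta_s^n\|_\gamma^2\}\ge\frac{c_0\,\varepsilon^{1/2}N}{n}.\tag{12}
$$

COROLLARY 5. *If $\gamma<-(d_1/2+\alpha)$, then for all $0<\varepsilon\le1$ and $n\in\mathbb N$,*

$$
\hat E\Big\{\sup_{0\le t\le T}\|\Delta_t^n\|_\gamma^2\Big\}\le\frac{c}{\varepsilon^{1/2}n}.\tag{13}
$$

REMARK 6 (What holds in [6]). Inequality (11) gives (3) with $c(\varepsilon)=c\,\varepsilon^{-1/4}$. By (10), the left side of (2) is at most $cn^{-1/2}\{(t-s)^{1/4}+\varepsilon^{1/4}N^{1/2}\}$. Moreover,

$$
\varepsilon^{1/4}N^{1/2}=\varepsilon^{-1/4}\cdot\varepsilon^{1/2}N^{1/2}=(\varepsilon^{1/2}N)^{1/4}\cdot\varepsilon^{-1/8}\cdot\varepsilon^{1/4}N^{1/4}.
$$

The first equality gives (2) with $\varepsilon^{1/4}$ in place of $\varepsilon^{1/8}$. The second gives (2) as printed when $t-s\le L\varepsilon^{1/2}$ for a fixed $L$, since then $\varepsilon^{1/2}N\le L+1$.

Corollary 5 of [6] is the uniform-in-time version for $\alpha=2$, and its part (i) claims the rate $\varepsilon^{-\beta}n^{-1/2}$ for every $\beta>1/8$. Inequality (13) gives its part (ii), and its part (i) for $\beta\ge1/4$, for every $\alpha$.

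REMARK 7 (What fails in [6]). Take $d_2=1$ and $h(x)=e^{-|x|^2}$, with any $\alpha$, $\Gamma$ and $\mu_0$. The hypotheses of [6] hold, and $a\ge E^0\exp\{-\sup_{u\le T}|X_u|^2\}>0$. For $s=0$ and $t=T$, Theorem 4 shows that the left side of (2) is at least a positive multiple of $\varepsilon^{-1/4}n^{-1/2}$. The right side is $O(\varepsilon^{-1/8}n^{-1/2})$. Letting $\varepsilon\to0$ with any $n\ge\Xi\varepsilon^{-1/2}$ contradicts (2). It also rules out $\beta<1/4$ in Corollary 5(i) of [6].

More generally, suppose that $a>0$, $\varepsilon\le\varepsilon_0$ and $N\ge1$. Then $t-s\le2\varepsilon N\le2T$, so (10) and (12) match up to constants, and the braces in (2) are $O((\varepsilon N)^{1/4})$. The ratio of the left side of (2) to the right side is therefore of order at least $(\varepsilon^{1/2}N)^{1/4}$. Hence (2) fails whenever $(t-s)/\varepsilon^{1/2}\to\infty$.

The exponent is lost in display (33) of [6]. There, the $r$th moment of a sum of $N$ nonnegative terms, each of order $\varepsilon^{1/2}$, is bounded by a multiple of $\varepsilon^{r/2}N^{r-1}$. Jensen's inequality gives only $\varepsilon^{r/2}N^r$.

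REMARK 8 (Earlier work). The use of Fourier modes comes from [6]. The reduction to independent one-ancestor families is standard for branching processes. The variance decomposition in Section 3.3 is likewise standard for Feynman–Kac particle methods; see [1, 4].

The order $1/(\varepsilon^{1/2}n)$ also has precedents. It is consistent with the exact rates of Crisan [1] for diffusion signals and continuous observations. Hairer and Weare [5, Section 2] study the same offspring rule in diffusion Monte Carlo. In a random walk example, they observe by a one-step recursion that the second moment of a family's size grows like $\varepsilon^{-1/2}$. That is the mechanism behind Lemma 10 and Theorem 4. Our contribution is the short derivation of the Sobolev-norm bounds from these ingredients and the resulting correction of [6].

## 3. Proofs of Theorems 3 and 4 and Corollary 5.

### 3.1. *Auxiliary results.*

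We divide the evolution into *steps* of two kinds. A *move* is a stretch of motion, of duration $\delta$, that contains no branching. A *branching* is the passage from $\nu_{t_k-}$ to $\nu_{t_k}$.

Fix $\theta$ and write $\ell=\ell(\theta)$. For a given step, let $\lambda$ be the value of $\nu$ at its start, let $m\doteq\langle\lambda,1\rangle$, and let $D$ be the increment of $\langle\nu,e_{-\theta}\rangle$ over the step. Let $\mathcal A$ be the $\sigma$-field generated by the whole path of $X$ and by the observations and particles up to the start of the step. For a branching at $t_k$, this excludes $Y_{t_k}$.

LEMMA 9. *For a move of duration $\delta$,*

$$
|\hat E\{D|\mathcal A\}|\le\delta|\ell|m,\qquad\mathrm{Var}\{D|\mathcal A\}\le2\delta|\ell|m.\tag{14}
$$

*For a branching,*

$$
|\hat E\{D|\mathcal A\}|\le K\varepsilon m,\qquad\hat E\{|D|^2|\mathcal A\}\le K\varepsilon m^2+K\varepsilon^{1/2}m.\tag{15}
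$$

PROOF. A move multiplies the $m$ terms of $\langle\lambda,e_{-\theta}\rangle$ by independent factors of modulus one and mean $e^{\delta\ell}$. So $D$ has conditional mean $(e^{\delta\ell}-1)\langle\lambda,e_{-\theta}\rangle$ and conditional variance $m(1-e^{2\delta\,\mathrm{Re}\,\ell})$. Since $\mathrm{Re}\,\ell\le0$ and $|e^z-1|\le|z|$ for $\mathrm{Re}\,z\le0$, (14) follows.

For a branching at $t_k$, first condition on $\mathcal A$ and $Y_{t_k}$. The offspring numbers are then independent, so $D$ has mean $\langle\lambda,\varrho_ke_{-\theta}\rangle$ and variance $\langle\lambda,\zeta_k\rangle$. Given $X$, the weight $w_k$ is independent of $\mathcal A$. Therefore

$$
\hat E\{D|\mathcal A\}=\langle\lambda,(E^X\varrho_k)e_{-\theta}\rangle,\qquad
\hat E\{|D|^2|\mathcal A\}\le m\langle\lambda,E^X\{\varrho_k^2\}\rangle+\langle\lambda,E^X\zeta_k\rangle,
$$

where we used the Cauchy–Schwarz inequality. Now apply (7). □

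LEMMA 10. *The family size $m_t\doteq\langle\nu_t,1\rangle$ satisfies $\hat Em_t\le c$ and $\hat E\{m_t^2\}\le c\,\varepsilon^{-1/2}$ for $0\le t\le T$.*

PROOF. The size changes only at branchings. By (15) with $\theta=0$,

$$
\hat Em_{t_k}\le(1+K\varepsilon)\hat Em_{t_{k-1}},\qquad
\hat E\{m_{t_k}^2\}\le(1+3K\varepsilon)\hat E\{m_{t_{k-1}}^2\}+K\varepsilon^{1/2}\hat Em_{t_{k-1}}.
$$

Start from $m_0=1$ and iterate at most $T/\varepsilon$ times. This gives $\hat Em_t\le e^{KT}$ and then $\hat E\{m_t^2\}\le e^{3KT}(1+KTe^{KT}\varepsilon^{-1/2})$. □

### 3.2. *Proof of Theorem 3.*

(ii) By Proposition 2 and Lemma 10,

$$
n\,\hat E\{|\langle\Delta_t^n,e_{-\theta}\rangle|^2\}\le\hat E\{m_t^2\}\le c\,\varepsilon^{-1/2}.
$$

Integrate against the finite measure $\gamma(d\theta)$.

(i) Divide the evolution from $s$ to $t$ into consecutive steps. There are $N$ branchings, and the moves have total duration $t-s$. For the $j$th step, write

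$$
D_j=A_j+M_j,\qquad A_j\doteq\hat E\{D_j|\mathcal A_j\}.
$$

The $M_j$ are martingale differences, hence orthogonal. Lemmas 9 and 10 give

$$
\sum_j\|A_j\|_{L^2}\le c\,\varepsilon^{-1/4}\{|\ell|(t-s)+\varepsilon N\},\qquad
\sum_j\|M_j\|_{L^2}^2\le c\{|\ell|(t-s)+\varepsilon^{1/2}N\}.\tag{16}
$$

Since $\varepsilon N\le T$ and $t-s\le\varepsilon(N+1)$, we have

$$
\varepsilon^{-1/2}(\varepsilon N)^2\le T\varepsilon^{1/2}N,\qquad\varepsilon^{-1/2}(t-s)^2\le(t-s)+T\varepsilon^{1/2}N.
$$

Applying (9) to $F=\langle\nu_t-\nu_s,e_{-\theta}\rangle=\sum_jD_j$, we obtain

$$
\begin{aligned}
n\,\hat E\{|\langle\Delta_t^n-\Delta_s^n,e_{-\theta}\rangle|^2\}
&\le2\Big(\sum_j\|A_j\|_{L^2}\Big)^2+2\sum_j\|M_j\|_{L^2}^2\\
&\le c\,(1+|\ell(\theta)|^2)\{(t-s)+\varepsilon^{1/2}N\}.
\end{aligned}
$$

The formula for $\ell$ shows that $|\ell(\theta)|\le c(1+|\theta|)^\alpha\ln(2+|\theta|)$. Thus $\int(1+|\ell|^2)\,\gamma(d\theta)\le c$ when $\gamma<-(d_1/2+\alpha)$, and integration yields (10). □

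### 3.3. *Proof of Theorem 4.*

Let $\varphi(x)\doteq e^{-|x|^2/2}$. Since $\varphi=(2\pi)^{-d_1/2}\int e_{-\theta}\,e^{-|\theta|^2/2}d\theta$, the Cauchy–Schwarz inequality gives $|\langle\lambda,\varphi\rangle|\le c\|\lambda\|_\gamma$ for every finite signed measure $\lambda$. By (9), it suffices to bound $\hat E\{\mathrm{Var}^*F\}$ from below, where $F\doteq\langle\nu_t-\nu_s,\varphi\rangle$.

Fix the observations. For $s<t_k\le t$, set

$$
\psi_k(x)\doteq E^*\Big\{\varphi(x+\tilde X_t-\tilde X_{t_k})\prod_{t_k<t_j\le t}w_j(x+\tilde X_{t_j}-\tilde X_{t_k})\Big\}.
$$

By Proposition 2, started at time $t_k$, this is the mean contribution to $\langle\nu_t,\varphi\rangle$ of a particle located at $x$ just after the $k$th branching.

Consider the $P^*$-martingale obtained by conditioning $F$ on the history of the family. Its increment at the $k$th branching is $\langle\nu_{t_k},\psi_k\rangle-\langle\nu_{t_k-},w_k\psi_k\rangle$. This increment has second moment $E^*\langle\nu_{t_k-},\zeta_k\psi_k^2\rangle$. By orthogonality of martingale increments and Proposition 2,

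$$
\mathrm{Var}^*F\ge\sum_{s<t_k\le t}E^*\Big\{\Big(\prod_{j<k}w_j(\tilde X_{t_j})\Big)\,\zeta_k(\tilde X_{t_k})\,\psi_k(\tilde X_{t_k})^2\Big\}.\tag{17}
$$

We now average over the observations. Put $Q_v\varphi(x)\doteq E^0\varphi(x+X_v-X_0)\in[0,1]$. Given $X$ and $\tilde X$, the weights $w_j$ with $j<k$, the function $\zeta_k$ and the function $\psi_k$ are independent, since they involve disjoint sets of observation increments. By Jensen's inequality and (8),

$$
E^X\{\psi_k(x)^2\}\ge(E^X\psi_k(x))^2\ge e^{-2H^2T}(Q_{t-t_k}\varphi(x))^2.
$$

Using (8) for the other factors, we see that the $k$th term of (17) has expectation at least

$$
e^{-3H^2T}\Big(\tfrac13\varepsilon^{1/2}\,E^0\big\{|h(X_{t_k})|\,(Q_{t-t_k}\varphi(X_{t_k}))^2\big\}-K\varepsilon\Big).\tag{18}
$$

Choose $R$ so that $P^0\{\sup_{u\le T}|X_u|>R\}\le a/(2H)$, and note that $a/(2H)\le1/2$. Then, for $u,v\le T$ and $|x|\le R$,

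$$
E^0\{|h(X_u)|\,1_{\{|X_u|\le R\}}\}\ge\frac a2,\qquad Q_v\varphi(x)\ge\frac12e^{-9R^2/2}.
$$

So the expectation inside (18) is at least $ae^{-9R^2}/8$. For all sufficiently small $\varepsilon$, (18) therefore exceeds a fixed positive multiple of $\varepsilon^{1/2}$, uniformly in $k$ and $t$. Summing the $N$ terms of (17) proves (12). □

### 3.4. *Proof of Corollary 5.*

Let $I\subset(0,T]$ be finite. Divide the evolution on $[0,T]$ into steps so that each point of $I$ ends a step. Subdividing moves does not affect (16).

By Proposition 2, the increment of $\langle\Delta^n,e_{-\theta}\rangle$ over the $j$th step is $A_j^{(n)}+M_j^{(n)}$. The $M_j^{(n)}$ are again martingale differences. Indeed, each $M_j^i$ is centered given $\mathcal A_j$. So is $E^*M_j$, which vanishes for a move and equals $\langle\mu_{t_k-},(\varrho_k-E^X\varrho_k)e_{-\theta}\rangle$ for a branching at $t_k$. Doob's $L^2$ inequality, (9) and (16) now give

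$$
\begin{aligned}
\Big\|\max_{u\in I}|\langle\Delta_u^n-\Delta_0^n,e_{-\theta}\rangle|\Big\|_{L^2}
&\le n^{-1/2}\Big\{\sum_j\|A_j\|_{L^2}+2\Big(\sum_j\|M_j\|_{L^2}^2\Big)^{1/2}\Big\}\\
&\le\frac{c\,(1+|\ell(\theta)|)}{\varepsilon^{1/4}n^{1/2}}.
\end{aligned}
$$

Let $I$ increase to a countable dense set containing $T$. By right continuity and monotone convergence, the same bound holds for the supremum over $[0,T]$. Square it, integrate against $\gamma(d\theta)$ and use (11) at $t=0$. This gives (13). □

## APPENDIX: PROOFS OF LEMMA 1 AND PROPOSITION 2

PROOF OF LEMMA 1. Given $X$, the increments (1) are independent Gaussian vectors with covariance $\varepsilon I_{d_2}$ and means $\varepsilon b_k$, where $b_k\doteq h(X_{t_k})$. This gives the independence of the $w_k$. It also shows that $G\doteq\ln w_k(x)$ is conditionally Gaussian with variance $\varepsilon|h(x)|^2$ and mean $\varepsilon h(x)'b_k-\varepsilon|h(x)|^2/2$. Hence

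$$
E^Xw_k(x)=e^{\varepsilon h(x)'b_k},\qquad E^X\{w_k(x)^2\}=e^{2\varepsilon h(x)'b_k+\varepsilon|h(x)|^2}.
$$

Both are $1+O(\varepsilon)$, with a constant depending only on $H$, and the first is at least $e^{-\varepsilon H^2}$. This proves the first two bounds in (7) and the first in (8). The third bound in (7) follows from (6) and the Cauchy–Schwarz inequality.

Finally, $|e^G-1|\ge G^+\ge(G-E^XG)^+-|E^XG|$, so

$$
E^X|\varrho_k(x)|\ge\Big(\frac{\varepsilon}{2\pi}\Big)^{1/2}|h(x)|-\frac32\varepsilon H^2.
$$

Together with (6), (7) and $\sqrt{2\pi}<3$, this gives the second bound in (8), after enlarging $K$. □

This proof uses only $|b_k|\le H$. Taking $b_k=0$ shows that all our results also hold when $P^0$ is replaced by the reference measure of [6].

PROOF OF PROPOSITION 2. Fix the signal and the observations. Each $w_k$ is then a bounded deterministic function, so the population is bounded on $[0,T]$.

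The mean measure $E^*\nu_t$ starts at $\mu_0$. It evolves by the transition semigroup of $X$ during a move, and it is multiplied by $w_k$ at the $k$th branching. By the Markov property of $\tilde X$, the measure (5) obeys the same recursion. Thus $E^*\nu_t=\mu_t$, and likewise $E^*\nu_{t_k-}=\mu_{t_k-}$.

Every particle moves and branches using only its own position and fresh independent randomness. The families $\nu^1,\dots,\nu^n$ are therefore independent and identically distributed under $P^*$. It follows that $E^*\{|F^{(n)}|^2\}=n^{-1}\mathrm{Var}^*F$. Integrating with respect to $P^0$ gives (9). □
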